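\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\title{Approximate Sampling and Counting of Graphs\\ with Prescribed Degree Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Amanatidis and Kleer gave randomized algorithms for sampling and counting graphs whose degrees lie in given intervals, provided that all intervals are within $r^\alpha$ of a common value $r$ and $\alpha<1/2$. We allow an arbitrary \emph{set} of degrees at each vertex, and we count deterministically. For near-regular sets we obtain a fully polynomial deterministic approximation scheme and an almost uniform sampler for every $\alpha<1$. Without any regularity assumption, we obtain a deterministic quasi-polynomial scheme whenever the gaps in the sets are at most polylogarithmic. Some bound on the gaps is necessary: we prove that deciding whether a graph exists is NP-complete, even for sets of size two. The algorithms rest on an expansion of the number of near-regular graphs in the moments of the degrees, and on a decomposition of a typical adjacency matrix into near-regular and low-degree blocks.
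\end{abstract}

\section{Introduction}
Uniformly random graphs with given degrees are a standard null model for networks. Since degrees are often measured with error, Rechner, Strowick and M\"uller-Hannemann \cite{RSM} proposed prescribing an interval $[\ell_i,u_i]$ for the degree of each vertex $i$. The main theorem of Amanatidis and Kleer \cite{AK} gives a fully polynomial almost uniform sampler (FPAUS) and a fully polynomial randomized approximation scheme (FPRAS) for this model when
\begin{equation}\label{eq:AK}
[\ell_i,u_i]\subseteq[r-r^\alpha,r+r^\alpha]\ \text{ for all } i,\qquad 2\le r\le(1-\sigma)n,
\end{equation}
where $\alpha<1/2$ and $\sigma>0$ are fixed.

Information about a degree need not take the form of an interval. Two sources may report different values, or a degree may be known only modulo some number. We therefore consider nonempty sets $S_1,\dots,S_n\subseteq\{0,\dots,n-1\}$. Let $\G(S)$ be the set of simple graphs on $[n]$ whose degrees satisfy $d_i\in S_i$ for all $i$, and let $\G_m(S)$ consist of those with $m$ edges. The \emph{gap} of $S$ is the least $g\ge1$ such that consecutive elements of each $S_i$ differ by at most $g$. Intervals have gap one. For larger gaps, the local moves used in \cite{AK,RSM} need not even connect $\G(S)$.

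\subsection{Our contributions}
An \emph{FPTAS} is a deterministic algorithm that returns a count within a factor $1\pm\eps$ in time polynomial in $n$ and $1/\eps$. An FPAUS has total variation error at most $\eps$ and runs in time polynomial in $n$ and $\log(1/\eps)$. Throughout, $L=\lceil\log(n/\eps)\rceil$.

\begin{theorem}\label{thm:A}
Fix $0<\alpha<1$. Let $0\le r\le n-1$ and $w=\min\{r,n-1-r\}^\alpha$. For arbitrary sets $S_i\subseteq[r-w,r+w]$ there are an FPTAS and an FPAUS for $\G(S)$, and for each $\G_m(S)$.
\end{theorem}

For large $n$, the case $\alpha=1/2$ already contains \eqref{eq:AK}. Thus Theorem~\ref{thm:A} derandomizes the counting result of \cite{AK}, extends it to every exponent below one, and replaces intervals by arbitrary sets. Our second result removes near-regularity.

\begin{theorem}\label{thm:B}
For every $S$ with gap $g$, the numbers $|\G(S)|$ and $|\G_m(S)|$ can be approximated deterministically within a factor $1\pm\eps$ in time
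\[
\exp\big(O\big((L^2+g^3L)\log^4n\big)\big).
\]
Within the same time one can sample from either set with total variation error at most $\eps$.
\end{theorem}

This is quasi-polynomial for all degree intervals, and more generally for all polylogarithmic gaps. One would like to drop the condition on the gaps too, but this runs into a hardness barrier.

\begin{theorem}\label{thm:C}
Deciding whether $\G(S)\ne\emptyset$ is NP-complete, even if $|S_i|\le2$ for all $i$.
\end{theorem}

Padding with isolated vertices shows that, for any fixed $\delta>0$, there is no FPRAS for gap at most $n^\delta$ unless $\mathrm{NP}=\mathrm{RP}$. Since $g\le n$, the factor $g^3$ in Theorem~\ref{thm:B} cannot be replaced by $g^{o(1)}$ under the Exponential Time Hypothesis. We do not obtain polynomial running time in Theorem~\ref{thm:B}, even for $g=1$.

\subsection{Related work}
Erd\H{o}s, Mezei and Mikl\'os \cite{EMM} proved rapid mixing of the degree interval chain for weakly $P$-stable intervals of length at most one. For a single degree sequence, the switch chain is now known to mix rapidly without any assumption, by Fu, Qin and Wang \cite{FQW} for bipartite graphs and by OpenAI \cite{OS} for simple graphs. The FPRAS for perfect matchings in general graphs \cite{OM,LM}, combined with Tutte's reduction \cite{Tut}, counts the realizations of any degree sequence. These algorithms are randomized.

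Degree sets in an arbitrary host graph form the general factor problem. Its decision version is polynomial for gap at most two and NP-complete for gap three \cite{Cor,Lov}. Theorem~\ref{thm:B} shows that the complete graph behaves differently. When all vertices have the \emph{same} set, existence in the complete graph can be decided in polynomial time \cite{DLMO}, and sparse random graphs of this kind were analyzed in \cite{GJ,PR}. We know of no earlier approximation scheme for vertex-dependent sets with gaps larger than two.

Asymptotic formulas give deterministic estimates for single degree sequences \cite{BH,LW}. Expansions to any fixed order were obtained by Burstein and Rubin \cite{BR} for sparse sequences. Isaev and McKay \cite{IM} reach any fixed inverse-polynomial precision for a wide class of sequences with polynomially large degrees. Our Section~\ref{sec:moments} is closest in method to Liebenau and Wormald \cite{LW}, from whom we take identity \eqref{eq:transfer} and the idea of iterating switching identities as a contraction. Yi \cite{Yi} obtains an FPTAS for dense perfect matchings by combining a rapidly converging expansion with exact counting for tiny $\eps$, and we use the same division of cases.

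\subsection{Outline}
Section~\ref{sec:prelim} contains preliminaries and Section~\ref{sec:overview} gives an overview. The counting statements of Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:moments} and~\ref{sec:decomp}, and Theorem~\ref{thm:C} in Section~\ref{sec:hard}. The samplers are derived in Appendix~\ref{app:sampling}, which is the only place where we use \cite{OM}.

\section{Preliminaries}\label{sec:prelim}
We assume that $n$ exceeds a suitable constant, as smaller instances can be enumerated. We write $\Gamma(a)$ for the neighborhood of $a$, and $\deg_C(a)=|\Gamma(a)\cap C|$. The power sums of a vector $x$ are $\pi_k(x)=\sum_ax_a^k$. Every symmetric polynomial of degree at most $k$ is a linear combination of products $\pi_{\lambda_1}\pi_{\lambda_2}\cdots$ with $\sum_i\lambda_i\le k$.

\subsection{Blocks}
A \emph{block} is either a complete bipartite graph with sides $U,W$, or a complete graph on $U$. In the second case we call the block \emph{complete} and put $W=U$. Blocks have at most $n$ vertices. Let $N(d)$ be the number of subgraphs of the block with degree vector $d$. We call $d$ \emph{consistent} if its two side sums agree, or, in the complete case, if its sum is even. Put
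\[
\nu=\min\{|U|,|W|\},\qquad p=\frac{\sum_{a\in U}d_a}{|U||W|},\qquad q=1-p.
\]

\begin{lemma}\label{lem:exact}
If all degrees on one side are at most $\Delta$, then $N(d)$ can be computed in time $n^{O(\Delta+1)}$. It can always be computed in time $2^{O(n)}$.
\end{lemma}
\begin{proof}
Let that side be $U$. Delete the vertices of $W$ one at a time, branching on the number of neighbors that the deleted vertex has in each class of residual degree. At each step, the number of completions depends only on the multiset of residual degrees in $U$. The numbers of multisets and branches are bounded both by $n^{O(\Delta+1)}$ and by $2^{O(n)}$.
\end{proof}

\subsection{Transfers and resampling}\label{sec:resample}
For $a\ne b$, let $A_{ab}$ be the set of other vertices adjacent to exactly one of $a,b$. Put $s(a,b)=|A_{ab}|$ and $s_C(a,b)=|A_{ab}\cap C|$.

Let $G$ be uniform in a family defined by a condition on its degrees. Condition on the degrees, on $A_{ab}$, and on all pairs except those between $\{a,b\}$ and $A_{ab}$. Then
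\begin{equation}\label{eq:resample}
\Gamma(a)\cap A_{ab}\text{ is a uniform subset of $A_{ab}$ of size }\tfrac12\big(s(a,b)+d_a-d_b\big).
\end{equation}
This is the observation behind two-row resampling \cite{Ver,FQW}. It also holds in a block when $a,b$ are on the same side. It implies $\Pr(av\in G)\ge\Pr(bv\in G)$ for fixed degrees with $d_a\ge d_b$.

A \emph{transfer} from $a$ to $b$ replaces an edge $av$ with $v\in A_{ab}$ by $bv$. Let $B(d)$ be the expected number of common neighbors of $a$ and $b$, plus $\Pr(ab\in G)$, in a uniform realization of $d$. Counting transfers in both directions gives
\begin{equation}\label{eq:transfer}
N(d)\big(d_a-B(d)\big)=N(d')\big(d'_b-B(d')\big),\qquad d'=d-e_a+e_b.
\end{equation}

\section{Proof approach overview}\label{sec:overview}
We must sum $N(d)$ over $d\in S_1\times\dots\times S_n$. Dynamic programming can sum a product of one-vertex weights while tracking a few additive statistics, whatever the sets $S_i$ are. We therefore show that, in a near-regular block, $\log(N(d)\prod_ad_a!)$ is very close to a symmetric polynomial of low degree (Theorem~\ref{thm:moments}).

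In the range of Theorem~\ref{thm:A}, only a constant number of power sums have a large effect. We track these exactly and handle the rest with Carath\'eodory's theorem.

For Theorem~\ref{thm:B}, we remove at most $2g$ vertices and order the others so that a typical adjacency matrix is almost monotone. This is the only step that uses the gap. The matrix then has a sparse region and a dense region, separated by a staircase. We cut it recursively along the staircase into blocks that are near-regular or have low degrees. Only $O(\log^3n)$ of these must be tracked at any one time.

For Theorem~\ref{thm:C}, a vertex with two distant allowed degrees links two distant parts of the staircase. Such links can be arranged to simulate a two-dimensional grid.

\section{Moment expansion in the near-regular range}\label{sec:moments}
Fix a sufficiently small absolute constant $\eta_0>0$. In Sections~\ref{sec:apriori} and~\ref{sec:expansion}, the letter $C$ and the implied constants do not depend on $\eta_0$. Put $\delta_a=d_a/|W|-p$ for $a\in U$, and $\delta_v=d_v/|U|-p$ for $v\in W$. A consistent vector $d$ is \emph{$\gamma$-regular} if
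\[
p\le\tfrac23,\qquad |\delta_a|\le\gamma\ \text{ for every vertex } a,\qquad 10^4/\nu\le\gamma\le\eta_0p.
\]
Such a vector has $N(d)>0$. Indeed, the $t$-th Erd\H{o}s--Gallai or Gale--Ryser inequality is trivial if $t$ exceeds all degrees in $W$. Otherwise $\min\{d_v,t\}\ge0.9t$ for all $v\in W$, while the degrees in $U$ are at most $0.9(|W|-1)$.

Let $d$ be $\gamma$-regular and let $X$ be the $U\times W$ adjacency matrix of a uniform realization $G$. Put $Y_{av}=X_{av}-p$, so that $Y_{aa}=-p$ in a complete block. The row and column averages of $Y$ are the numbers $\delta_a$, and its total is zero. For a set $T$ of edges of the block, put $Y^T=\prod_{e\in T}Y_e$. Finally, let
\[
c=\tfrac1{40},\qquad \kappa=\sqrt p\,\gamma^c.
\]

For $a,x\in U$ and $v,y\in W$, number the entries $av,ay,xy,xv$ as $1,2,3,4$, and define
\begin{align}
D_{av}(x,y)&=X_1X_3(1-X_2)(1-X_4)-X_2X_4(1-X_1)(1-X_3)\notag\\
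&=pq(Y_1-Y_2+Y_3-Y_4)+(q-p)(Y_1Y_3-Y_2Y_4)\notag\\
&\qquad+Y_2Y_4(Y_1+Y_3)-Y_1Y_3(Y_2+Y_4).\label{eq:D}
\end{align}
If the four vertices are distinct and $D_{av}(x,y)\ne0$, switching the four entries preserves the degrees and changes the sign of $D_{av}(x,y)$. Hence, for distinct vertices,
\begin{equation}\label{eq:switch}
\E[D_{av}(x,y)F]=0\quad\text{whenever $F$ does not depend on these four entries.}
\end{equation}
Averaging \eqref{eq:D} over all $x,y$ gives
\begin{equation}\label{eq:Dbar}
\avg_{x,y}D_{av}(x,y)=pqY_{av}+Z_{av}+O(\gamma),\qquad Z_{av}=\avg_{x,y}Y_{ay}Y_{xy}Y_{xv}.
\end{equation}

\subsection{Two preliminary bounds}\label{sec:apriori}

\begin{lemma}\label{lem:spectral}
With probability at least $1-\exp(-\Omega(\gamma\nu^2))$, we have
$\|Y\|_{\mathrm{op}}\le(2\sqrt\gamma/p)^{1/4}\sqrt{|U||W|}$.
\end{lemma}
\begin{proof}
We use a drift argument in the style of Hajek \cite{Haj}. Let
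\[
f=\avg_{a,v}Y_{av}Z_{av}=\frac{\operatorname{tr}\big((YY^{\mathsf T})^2\big)}{|U|^2|W|^2},\qquad f_0=\frac{\sqrt\gamma}{p}.
\]
It suffices to bound $\Pr(f\ge2f_0)$. Choose $a,v,x,y$ uniformly and perform the switch if possible. This step preserves the uniform distribution.

Put $h=1/(|U||W|)$, doubled in a complete block. For distinct vertices, the change in $f$ is
\[
\Delta f=-4hD_{av}(x,y)(Z_1-Z_2+Z_3-Z_4)+O(h/\nu).
\]
In particular $|\Delta f|=O(h)$. By symmetry and \eqref{eq:Dbar},
\[
\E[\Delta f\mid G]=-16h\Big(pqf+\avg_{a,v}Z_{av}^2+O(\gamma)\Big),
\]
which is at most $-h\sqrt\gamma$ when $f\ge f_0$.

Take $\lambda=c_1\sqrt\gamma/h$ for a small constant $c_1$. Then $\E[e^{\lambda\Delta f}\mid G]$ is always at most $2$, and it is at most $1-c_1\gamma/2$ when $f\ge f_0$. Stationarity gives $(c_1\gamma/2)\E[e^{\lambda f};f\ge f_0]\le e^{\lambda f_0}$. Therefore $\Pr(f\ge2f_0)\le O(\nu)e^{-\lambda f_0}$, and $\lambda f_0\ge c_1\gamma\nu^2/2$.
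\end{proof}

\begin{lemma}\label{lem:apriori}
If $|T|\le\gamma\nu$, then $\Pr(T\subseteq G)\le(10p)^{|T|}$ and $|\E Y^T|\le(C\kappa)^{|T|}$.
\end{lemma}
\begin{proof}
The first bound is the usual switching estimate \cite{McK}, and we may assume $p\le1/10$. Let $av\in T\subseteq G$. Among the $p|U||W|$ pairs $(x,y)$ with $xy\in G$, at most $2.5p^2|U||W|$ have $ay\in G$ or $xv\in G$. A further $O(p\nu)$ are degenerate or lie in $T$. Thus at least $p|U||W|/2$ switches remove $av$ and keep the rest of $T$. Each graph arises in at most $d_ad_v\le1.25p^2|U||W|$ ways. So $\Pr(av\in G\mid T-av\subseteq G)\le3p$, and the bound follows by induction.

This also gives $|\E Y^T|\le(11p)^{|T|}$, which proves the second bound if $p\le\gamma^{2c}$. Assume from now on that $p>\gamma^{2c}$.

Put $R_e(x,y)=Y_e-D_e(x,y)/(pq)$, so $|R_e|=O(1/p)$. Suppose that the pairs $(x_e,y_e)$, $e\in T$, consist of distinct vertices not covered by $T$. The corresponding four-cycles are edge-disjoint, so expanding the product and using \eqref{eq:switch} gives
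\[
\E\prod_{e\in T}R_e(x_e,y_e)=\E Y^T.
\]
For each $e$ in turn, draw $\lceil\gamma^{-1/2}\rceil$ pairs uniformly from the vertices that are neither covered by $T$ nor already drawn. Let $\bar R_e$ be the average of $R_e$ over these pairs. Then $\E Y^T=\E\prod_e\bar R_e$.

Fix a graph satisfying the bound of Lemma~\ref{lem:spectral}. It has $|Z_e|\le2\gamma^{1/8}p^{-1/4}$ for all $e$. Only $O(\sqrt\gamma\,\nu)$ vertices are ever excluded. By \eqref{eq:Dbar}, each draw therefore has conditional mean $O((|Z_e|+\sqrt\gamma)/p)$. The deviations from these means are martingale differences, so their average has $L^2$ norm $O(\gamma^{1/4}/p)$. Given the draws for earlier edges, we obtain
\[
\E|\bar R_e|=O(\gamma^{1/8}p^{-5/4})=O(\kappa).
\]
Successive conditioning bounds the contribution of these graphs by $(C\kappa)^{|T|}$.

The remaining graphs have probability at most $\exp(-\Omega(|T|\nu))\le\gamma^{|T|}$. They contribute at most $(C\gamma/p)^{|T|}\le(C\kappa)^{|T|}$.
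\end{proof}

\subsection{Polynomial approximation}\label{sec:expansion}

\begin{lemma}\label{lem:expand}
Let $|T|\le2$ and $1\le j\le\gamma\nu/4$. There is a polynomial $P_{T,j}$ of degree at most $2j$, depending only on the block, $p$, $T$ and $j$, such that
\[
|\Pr(T\subseteq G)-P_{T,j}(d)|\le\gamma^{cj}
\]
for all $\gamma$-regular $d$ of density $p$. It can be evaluated in time $n^{O(j)}$.
\end{lemma}
\begin{proof}
We keep polynomials in $Y$ multilinear by using $Y_e^2=pq+(q-p)Y_e$, and we use the norm $\|\sum_Ha_HY^H\|=\sum_H|a_H|\kappa^{|H|}$. Define the \emph{size} of an affine form as the sum of the absolute values of its coefficients. Multiplying by a form of size $\sigma$ multiplies the norm by at most $\sigma(1+p/\kappa)\le2\sigma\gamma^{-c}$.

Let $1\le|H|\le\gamma\nu$, and let $av$ be the first edge of $H$ in a fixed order. Let $U',W'$ be the vertices of $U,W$ not covered by $H$. A bar denotes the average over distinct $x\in U'$ and $y\in W'$. The degree constraints give
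\begin{gather*}
\bar Y_2=\frac1{|W'|}\Big(|W|\delta_a-\sum_{y\notin W'}Y_{ay}\Big),\\
\sum_{U'\times W'}Y_{xy}=\sum_{x\notin U',\,y\notin W'}Y_{xy}-|W|\sum_{x\notin U'}\delta_x-|U|\sum_{y\notin W'}\delta_y.
\end{gather*}
So $\bar Y_2$, and likewise $\bar Y_4$, equals an affine form of size $O(\gamma)$. Also $\bar Y_3$ equals one of size $O(\gamma^2+p/\nu)=O(\gamma p)$. In a bipartite block $\overline{Y_2Y_4}=\bar Y_2\bar Y_4$. In a complete block, with $n'=|U'|$,
\[
\overline{Y_2Y_4}=\frac{n'}{n'-1}\bar Y_2\bar Y_4-\frac1{n'(n'-1)}\sum_{x\in U'}Y_{ax}Y_{xv}.
\]

With these substitutions, define $F_H=(Y_1-\bar D_{av}/(pq))Y^{H-av}$. By \eqref{eq:switch}, $\E F_H=\E Y^H$. The leading term $Y_1$ cancels in \eqref{eq:D}. The remaining terms have norm at most $C\kappa^{|H|-1}$ times the following quantities:
\[
\begin{array}{c|c|c|c|c}
\bar Y_2,\ \bar Y_3,\ \bar Y_4 & Y_1\bar Y_3/p & \bar Y_2\bar Y_4/p & \text{the sum over }x\in U' & \text{cubic terms}\\\hline
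\gamma^{1-c} & \kappa\gamma^{1-c} & \gamma^{2-2c}/p & \kappa^2/(p\nu) & \kappa^3/p
\end{array}
\]
Since $1/\nu\le\gamma\le p$, each entry is at most $\kappa\gamma^{2c}$. Thus $\|F_H\|\le C\gamma^{2c}\|Y^H\|$. Moreover, $F_H$ has degree at most $|H|+2$ in $Y$, and its coefficients have degree at most two in $d$.

Start from $\prod_{e\in T}(p+Y_e)$, and $j$ times replace every nonconstant monomial $Y^H$ by $F_H$. This preserves the expectation. The degree in $Y$ stays at most $2j+2\le\gamma\nu$, so there are $n^{O(j)}$ monomials. Let $P_{T,j}$ be the final constant term. The other terms have total norm at most $4(C\gamma^{2c})^j$. By Lemma~\ref{lem:apriori}, their expectation has absolute value at most $4C^{2j+2}(C\gamma^{2c})^j\le\gamma^{cj}$.
\end{proof}

\begin{theorem}\label{thm:moments}
Fix a block, a density $p$, and an integer interval for each side. Let $\D$ be the set of consistent vectors of density $p$ with entries in these intervals, and suppose that all of them are $\gamma$-regular. Put $\eta=\gamma/p$ and $\Psi(d)=\log(N(d)\prod_ad_a!)$. For every $k\ge1$ there is a polynomial $Q_k$ of degree $O(k)$, symmetric in each side, such that on $\D$
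\[
|\Psi-Q_k|\le C\gamma|U||W|\big(p\,\eta^{k/80}+\gamma^{\gamma\nu/200}\big).
\]
\end{theorem}
\begin{proof}
Write $\zeta=p\eta^{k/80}+\gamma^{\gamma\nu/200}$. We first approximate differences of $\Psi$. Let $a,b\in U$, and let $d$ and $d'=d-e_a+e_b$ lie in $\D$. By \eqref{eq:transfer},
\begin{equation}\label{eq:diff}
\Psi(d')-\Psi(d)=\log\big(1-B(d)/d_a\big)-\log\big(1-B(d')/d'_b\big).
\end{equation}
Put $\hat B=B(d)/(p|W|)$ and $\xi=\delta_a/p$. Then $B(d)/d_a=\hat B/(1+\xi)$ and $|\xi|\le\eta$. The two bounds of Lemma~\ref{lem:apriori} give $|\hat B-p|\le C\min\{p,\gamma^c\}$.

Let $I=\lfloor\gamma\nu/160\rfloor-2$. For $1\le i\le I$, Lemma~\ref{lem:expand} with $j=40(i+2)$ gives a polynomial $b_i(d)$ of degree at most $240i$ with $|\hat B-b_i|\le\gamma^{i+1}$. For complex $z$, define
\[
b(z)=p+z(b_1-p)+\sum_{i=2}^Iz^i(b_i-b_{i-1}),\qquad
\phi(z)=\log\Big(1-\frac{b(z)}{1+z\xi}\Big).
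\]
On the disc $|z|\le R=\eta^{-c/2}$, the fraction has absolute value at most $\min\{3/4,CpR\}$. Hence $\phi$ is analytic there and bounded by $CpR$. The coefficient of $z^i$ in $\phi$ is a polynomial in $d$ of degree at most $240i$. By Cauchy's estimate, truncating after $z^k$ changes $\phi(1)$ by $O(pR^{-k})$. Also, $\phi(1)$ is within $O(\gamma^{I+1})$ of $\log(1-B(d)/d_a)$. So \eqref{eq:diff} is within $O(\zeta)$ of a polynomial of degree at most $240k$. The same holds for $a,b\in W$.

We now pass from differences to $\Psi$ by symmetrization, as in \cite{MP}. Write each $d_a$ as the left end of its interval plus a sum of bits, with as many bits as the length of the interval. There are at most $4\gamma|U||W|$ bits in total. The encodings of $\D$ are the strings $x$ with a prescribed number of ones on each side. The permutations of bits within sides act transitively on them.

If $\sigma$ transposes bits $x_i,x_j$, then $\Psi(\sigma x)-\Psi(x)$ is either identically zero, or equals $x_i(1-x_j)$ times one difference \eqref{eq:diff} plus $x_j(1-x_i)$ times another. It is thus within $O(\zeta)$ of a polynomial of degree at most $240k+2$. By telescoping, the same holds for every permutation $\sigma$, with error $O(\gamma|U||W|\zeta)$. The average of $\Psi(\sigma x)$ over $\sigma$ is constant, so $\Psi(x)$ has such an approximation as well.

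Finally, average this polynomial over all encodings of $d$. A product of $t$ bits of vertex $a$ becomes a polynomial of degree $t$ in $d_a$. Averaging over permutations of the vertices within each side gives $Q_k$.
\end{proof}

\subsection{Proving Theorem \ref{thm:A}}
We first evaluate $N(d)$ for a single vector. The \emph{spread} of a side is its maximum degree minus its minimum degree.

\begin{lemma}\label{lem:evaluate}
Let $d$ be consistent with $p\le2/3$, and suppose that on each side the spread is at most $\eta_0/2$ times the minimum degree. For any $t\ge\log n$, we can approximate $N(d)$ within a factor $1\pm e^{-t}$ in time $n^{O(t)}$. If the block is complete on $n$ vertices and the spread is at most $2n^\alpha$ for a fixed $\alpha<1$, then time $e^{O(t)}$ suffices.
\end{lemma}
\begin{proof}
Let $j\ge10^4$ be a parameter. While $p\nu\ge5j/\eta_0$, let $av$ be an edge of the block maximizing $d_a+d_v$, and replace $d$ by $d'=d-e_a-e_v$. We use
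\[
N(d)\Pr\nolimits_d(av\in G)=N(d')\Pr\nolimits_{d'}(av\notin G).
\]
The spread never exceeds the larger of its initial value and one. The minimum drops by at most one before the spread reaches one. Hence every vector in these identities is $\gamma$-regular with $\gamma=\max\{\max_a|\delta_a|,4j/\nu\}$.

The first probability is at least $p$ by Section~\ref{sec:resample}, and the second is at least $1/4$ by Lemma~\ref{lem:apriori}. We estimate both by Lemma~\ref{lem:expand}. When the process stops, one side has degrees $O(j)$ and Lemma~\ref{lem:exact} applies. The total time is $n^{O(j)}$, and the accuracy suffices if always $\gamma^{cj}\le e^{-t}n^{-5}$. Taking $j=O(t)$ proves the first claim.

For the second claim assume $\alpha\ge1/2$, and let $\beta<1$ be a constant close to one. If $t\le n^\beta$, we can take $j=O(t/\log n)$, because then $\gamma\le n^{-\Omega(1)}$. If $t\ge n$, we use Lemma~\ref{lem:exact}. It remains to reach relative error $e^{-n}$ in time $\exp(n^{1-\Omega(1)})$; this determines $\beta$.

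Put $\gamma=2n^{\alpha-1}$. If $p\le\gamma^{1/4}$, all degrees are at most $n^{1-\Omega(1)}$ and Lemma~\ref{lem:exact} suffices. Otherwise, Lemma~\ref{lem:spectral} gives $\|Y\|_{\mathrm{op}}\le2\gamma^{1/16}n$ with probability $1-\exp(-\Omega(n^{3/2}))$. In that event every vertex set $A$ satisfies
\[
\sum_a(\deg_A(a)-p|A|)^2\le4\gamma^{1/8}n^3.
\]
A list with $k\ge2$ distinct integers has sum of squared deviations $\Omega(k^3)$. So every induced subgraph has at most $k=n^{1-\Omega(1)}$ distinct degrees. Run the recursion of Lemma~\ref{lem:exact}, summing over all deletion orders and discarding multisets with more than $k$ distinct values. This takes time $n^{O(k)}$. It counts each graph in the event exactly $n!$ times and every other graph at most $n!$ times.
\end{proof}

\begin{proof}[Proof of the counting statement in Theorem \ref{thm:A}]
Constants may now depend on $\alpha$. By complementation assume $r\le(n-1)/2$, so $w=r^\alpha$. It suffices to treat each $m$ separately.

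Suppose first that $w\log n\le C_1L$, where $C_1$ is a large constant. There are then $n^{O(w+1)}=e^{O(L)}$ possible multisets of degrees. Dynamic programming over the vertices counts the vectors in $\prod_iS_i$ with each multiset. We evaluate $N$ on each multiset by Lemma~\ref{lem:evaluate}, or by Lemma~\ref{lem:exact} if $r$ is bounded.

Otherwise $w>C_1$, so $r$ is large. Apply Theorem~\ref{thm:moments} with $\gamma=2w/n$, for which $\eta\le4r^{\alpha-1}$. The error is at most $Cr^2\eta^{k/80}+4^{-L}$. So for a suitable constant $k_0$, the polynomials $R_i=Q_{k_0i}$ satisfy $|\Psi-R_i|\le2\cdot4^{-i}$ for $1\le i\le L$.

The function $\exp(\sum_{i=2}^Lz^i(R_i-R_{i-1}))$ is bounded by a constant for $|z|\le2$, and it is bounded away from zero at $z=1$. Truncating it after $z^{2L}$ gives
\begin{equation}\label{eq:F}
N(d)\prod_id_i!=\big(1+O(4^{-L})\big)\,e^{R_1(d)}F(d),
\end{equation}
where $F$ is a symmetric polynomial of degree at most some $k_2=O(L)$. The value $R_1(d)$ depends only on the first $k_1=O(1)$ power sums of $d$. Call these the \emph{class} of $d$. There are $n^{O(1)}$ classes.

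We use Carath\'eodory recombination (compare \cite{LL}). Give a prefix $(d_1,\dots,d_t)\in S_1\times\dots\times S_t$ the weight $\prod_i1/d_i!$. For each $t$ and each class, we maintain a short list of prefixes in that class, with nonnegative weights. The invariant is that every symmetric polynomial of degree at most $k_2$ has the same weighted sum over the list as over the whole class. This amounts to $e^{O(L)}$ linear equations, one for each product of power sums.

To advance $t$, append each $x\in S_{t+1}$ to each listed prefix, divide the weight by $x!$, and regroup by class. Since $\pi_j$ increases by $x^j$, the invariant is preserved. Then shorten each list by passing to a basic nonnegative solution of the equations. The right-hand sides are the exact sums over the class, so bit lengths do not accumulate.

At the end, sum the estimates of $N(d)\prod_id_i!$ from Lemma~\ref{lem:evaluate} over the weighted lists with $\pi_1=2m$. The weights are nonnegative and $R_1$ is constant on each class. By \eqref{eq:F}, the result is $(1+O(e^{-L}))|\G_m(S)|$. The algorithm never needs to compute $F$ or $R_1$.
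\end{proof}

\section{Decomposition of a graph with bounded gaps}\label{sec:decomp}
Fix $m$ and write $\ell_i=\min S_i$ and $u_i=\max S_i$. Choose a constant $\tau$ much smaller than $\eta_0$, with $1/\tau$ an integer, and then a large integer constant $C_2$. Put
\[
M=C_2g^2L,\qquad \Lambda=5gM,\qquad K=\Lambda/\tau.
\]
In estimates of degrees, the implied constants do not depend on $\tau$ or $C_2$.

\subsection{Ordering the vertices}
In a graph $G\in\G_m(S)$, vertex $i$ \emph{can fall} if $d_i\ge\ell_i+M$, and it \emph{can rise} if $d_i\le u_i-M$. Let $E^+$ consist of the $g$ vertices of largest degree that can fall. Let $E^-$ consist of the $g$ vertices of smallest degree that can rise. In each case take all such vertices if there are fewer than $g$. Ties are always broken by index.

Let $r_*$ be the smallest degree in $E^+$ if $|E^+|=g$, and let $r_*=0$ otherwise. Put $E=E^+\cup E^-$, and order $V=[n]\setminus E$ by the keys
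\[
k_i=\operatorname{median}\{\ell_i,r_*,u_i\}.
\]
Intervals of vertices refer to this order. Put $\theta_{ab}=(d_a-d_b)/s(a,b)$, with $\theta_{ab}=0$ if $s(a,b)=0$. We call $G$ \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] For all $a\ne b$ and every interval $C$,
\[
|\deg_C(a)-\deg_C(b)-\theta_{ab}s_C(a,b)|\le\tau s_C(a,b)+\Lambda.
\]
\item[(T2)] If $|\theta_{ab}|\le1/4$, then $s(a,x)\ge s(a,b)/4-\Lambda$ for every $x\ne a$.
\item[(T3)] If $|E^+|=|E^-|=g$ and the sets are disjoint, then $d_a-d_b\le\tau s(a,b)+\Lambda$ for some $a\in E^+$ and $b\in E^-$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
At least a $1-\eps/2$ fraction of $\G_m(S)$ is typical.
\end{lemma}
\begin{proof}
We apply \eqref{eq:resample} and Hoeffding's inequality for sampling without replacement \cite{Hoe}. For a fixed set $C$, (T1) holds with $2\Lambda/3$ in place of $\Lambda$, except with probability $2e^{-\tau\Lambda}$. Take a union bound over $a,b$ and all intervals in the $n$ orders of $[n]$ given by the possible values of $r_*$. Removing $E$ from an interval changes each term by only $O(g)$.

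For (T2), we may assume $x\ne b$. The conditioning fixes the neighbors of $x$ in $A_{ab}$. Each element of $A_{ab}$ is joined to $a$ with probability between $3/8$ and $5/8$. So in expectation at least $\frac38(s(a,b)-1)$ of these elements lie in $A_{ax}$. The failure probability is therefore $e^{-\Omega(\Lambda)}$ for each triple.

For (T3), fix $E^+$, $E^-$ and their degrees, in at most $n^{4g}$ ways. We use the standard fact that two lists of $g$ integers from $[g]$ have nonempty sublists with equal sums. To see it, pair each of the $g+1$ partial sums of the list with smaller total with the first partial sum of the other list that is at least as large. Two of the differences, which lie in $\{0,\dots,g-1\}$, coincide.

Apply this to the distances to the next smaller allowed degree on $E^+$, and to the next larger allowed degree on $E^-$. We obtain another vector in $\prod_iS_i$ with sum $2m$. This can be repeated $M/g$ times. The total change is realized by a fixed sequence of $t$ transfers from $E^+$ to $E^-$, where $M/g\le t\le gM$.

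Put unit mass on each graph with the fixed data that violates (T3). At each transfer, from $a$ to $b$ say, divide the mass of a graph equally among the possible results. Each transfer changes any $d_a-d_b$ and any $s(a,b)$ by at most two. Hence $d_a-d_b\ge\tau s(a,b)+2$ throughout.

If $a$ and $b$ have $x$ and $y$ neighbors in $A_{ab}$, it follows that $x\ge(1+\tau)(y+1)$. The graph has $x$ possible results. Each result has at most $y+1$ predecessors, all with the same $x$ and $y$. So the largest mass shrinks by a factor of at least $1+\tau$ at each step. The final mass lies on $\G_m(S)$. Thus (T3) fails with probability at most $n^{4g}(1+\tau)^{-M/g}$.

For large $C_2$, all these probabilities sum to at most $\eps/2$.
\end{proof}

\begin{lemma}\label{lem:order}
If $G$ is typical, $a$ precedes $b$ in $V$, and $C$ is an interval, then
\[
\deg_C(a)\le\deg_C(b)+O(\tau s_C(a,b)+\Lambda).
\]
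\end{lemma}
\begin{proof}
By (T1), it suffices to prove $d_a-d_b\le O(\tau s(a,b)+\Lambda)$.

Write $x\approx y$ for $|d_x-d_y|=O(\tau s(x,y)+\Lambda)$. We claim that $x\approx y$ and $|d_x-d_z|\le|d_x-d_y|+\Lambda$ imply $x\approx z$, with a larger constant. This is clear if $|d_x-d_y|=O(\Lambda)$. Otherwise $|\theta_{xy}|=O(\tau)$, and (T2) gives $s(x,y)\le4s(x,z)+4\Lambda$, which proves the claim. We will apply it only twice.

If $a$ can fall, then $d_a\le\min\{r_*,u_a\}\le k_a$, because $a\notin E^+$. If it cannot, then $d_a\le\ell_a+M$. In both cases $d_a\le k_a+M\le k_b+M$.

If $b$ cannot rise, or if $k_b=\ell_b$, then $d_b\ge k_b-M$ and we are done. Otherwise $|E^-|=g$ and $0<k_b\le r_*$, so $|E^+|=g$ and $d_a\le r_*+M$. We may assume $d_a-d_b>\Lambda$, and hence $d_b<r_*$.

All degrees in $E^-$ are now at most $d_b$, and all degrees in $E^+$ are at least $r_*$. So the sets are disjoint, and (T3) gives $z\in E^+$ and $z'\in E^-$ with $z\approx z'$. The claim yields first $z\approx b$ and then $b\approx a$.
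\end{proof}

\subsection{The tiling}
We partition the vertex pairs into blocks, called \emph{tiles}, by a deterministic procedure that reads $G$.

\paragraph{Searching.} A \emph{window} is an interval of $K$ vertices. For windows $P,Q$, put $\rho(P,Q)=K^{-2}\sum_{a\in P}\deg_Q(a)$. As $Q$ slides through an interval, both $\rho(P,Q)$ and $\rho(Q,Q)$ change by at most $2/K$ per step. To \emph{search} such a sequence, take the first window if its value is at least $1/2$. Failing that, take the last window if its value is at most $1/2$. Otherwise use bisection to find a window of value at most $1/2$ whose successor has value above $1/2$.

The search inspects $O(\log n)$ windows. The chosen value is at most $1/2$ unless the window is first, and at least $0.49$ unless it is last.

\paragraph{Corners.} A pair of equal or disjoint intervals $(I,J)$ is a \emph{sparse corner} if there are windows $P$ after $I$ and $Q$ after $J$ with $\rho(P,Q)\le0.51$. Put $t_k=K(1+\tau)^k$. The \emph{level} of $a\in I$ is the least $k\ge0$ such that $\deg_J(a')\le t_k$ for all $a'\le a$ in $I$. The vertices of one level form an interval, called a \emph{group}. Divide $J$ into groups in the same way, using $\deg_I$. There are $O(\log n)$ groups.

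A \emph{dense corner} is a sparse corner of the complement of $G$ with the order reversed. Within a dense corner we always work with the complement.

\paragraph{The root.} If $|V|\le K$, use the three tiles formed by $E$ and $V$. Otherwise search the values $\rho(Q,Q)$, which splits $V$ into consecutive intervals $V^-,Q,V^+$. When nonempty, $(V^-,V^-)$ is a sparse corner and $(V^+,V^+)$ is a dense corner.

Cut $V$ at the ends of their groups and of all inspected windows, and regard $E$ as one more piece. Every pair of pieces, equal or not, forms a tile, except for the pairs between $V^-$ and $V^+$. Those are handled by calling $\mathrm{Split}(V^-,V^+)$.

\paragraph{The call $\mathrm{Split}(I,J)$.} If $\min\{|I|,|J|\}\le K$, make $I\times J$ a tile. Otherwise let $P$ be the middle window of $I$, and search the values $\rho(P,Q)$ for $Q\subseteq J$. This splits $I$ into $I^-,P,I^+$ and $J$ into $J^-,Q,J^+$.

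The tiles are $P\times J$, $I^-\times Q$, $I^+\times Q$, and all products of groups in the sparse corner $(I^-,J^-)$ and in the dense corner $(I^+,J^+)$. Finally, call $\mathrm{Split}(I^-,J^+)$ and $\mathrm{Split}(I^+,J^-)$.

\medskip
The recursion has depth $O(\log n)$, and each call creates $O(\log^2n)$ tiles. Tiles containing no vertex pair are ignored.

A tile is \emph{thin} if all its degrees on one side are at most $K$. It is \emph{regular} if it is not thin and, on each side, the spread is at most $\eta_0/2$ times the minimum degree, and the maximum degree is at most $2/3$ of the size of the other side.

\begin{lemma}\label{lem:tiles}
Every tile of a typical graph is thin or regular.
\end{lemma}
\begin{proof}
A tile with at most $K$ vertices on one side is thin, so we need only consider corners. Property (T1) and Lemma~\ref{lem:order} are preserved, up to an additive constant, by complementing and reversing the order. So let $I'\times J'$ be a tile that is not thin, lying in a sparse corner $(I,J)$ with windows $P,Q$. Then $|I'|,|J'|>K$.

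For $y\in J$, two applications of Lemma~\ref{lem:order} give
\begin{equation}\label{eq:density}
\frac{\deg_{I'}(y)}{|I'|}\le\avg_{y'\in Q}\frac{\deg_{I'}(y')}{|I'|}+O(\tau)
=\avg_{a\in I'}\frac{\deg_Q(a)}K+O(\tau)\le\rho(P,Q)+O(\tau)\le0.6.
\end{equation}

The interval $I'$ lies in a group of some level $k\ge1$. For $a\in I'$, some $a'\le a$ in $I$ has $t_{k-1}<\deg_J(a')\le t_k$. Hence Lemma~\ref{lem:order} gives $\deg_J(a)=(1-O(\tau))t_k$.

Call $a,b\in I'$ \emph{far} if $s_J(a,b)\ge0.1t_k$. For far pairs, (T1) with $C=J$ gives $|\theta_{ab}|=O(\tau)$. By \eqref{eq:density}, an average vertex of $I'$ is adjacent to at most a $0.6$ fraction of $\Gamma(a)\cap J$. So each $a\in I'$ has some $z\in I'$ with $s_J(a,z)\ge0.3t_k$. Since $s_J(a,z)\le s_J(a,b)+s_J(b,z)+1$, any two vertices of $I'$ are far, or are both far from a third.

Let $\Delta>K$ be the largest tile degree on $I'$. Applying (T1) with $C=J'$ to at most two far pairs shows that the spread on $I'$ is $O(\tau\Delta+\Lambda)=O(\tau\Delta)$. The same arguments apply with the sides exchanged.
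\end{proof}

\subsection{Proving Theorem \ref{thm:B}}
We first express the count of each tile through additive statistics.

\begin{lemma}\label{lem:labels}
Fix a tile and the minimum and maximum degree on each side, so that it is thin or regular. Put $H=(L^2+K)\log n$. One can assign to each vertex $a$ and degree $x$ a set of integer vectors $\sigma$, called labels, with rational weights $\omega_a(x,\sigma)$, and define a function $\Phi$, such that
\[
\sum_{(\sigma_a)}\Phi\Big(\sum_a\sigma_a\Big)\prod_a\omega_a(d_a,\sigma_a)=(1\pm\eps/n^3)N(d)
\]
for all $d$ in the given ranges. Sums of labels have $O(H)$ bits, and the labels, weights and $\Phi$ are computable in time $2^{O(H)}$.
\end{lemma}
\begin{proof}
In a bipartite tile, the two sides use separate coordinates.

For a regular tile, give degree $x$ the single label $(x,x^2,\dots,x^k)$ with weight $1/x!$. Apply Theorem~\ref{thm:moments} with $\gamma=\eta_0p$, for which $\gamma\nu\ge\eta_0K/2$. For a suitable $k=O(L)$, the label sum determines $\Psi$ up to $\eps/n^4$. Put $\Phi=0$ on inconsistent totals. Otherwise find one vector in the given ranges with that label sum, by dynamic programming, and let $\Phi$ be the estimate of its value $e^\Psi$ from Lemma~\ref{lem:evaluate}.

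For a thin complete tile, use as label the indicator vector of the degree in $\{0,\dots,K\}$, with weight one. The label sum determines $N(d)$, and Lemma~\ref{lem:exact} computes it.

For a thin bipartite tile with degrees at most $K$ on $U$, use these indicator labels on $U$. The number $N(d)$ is the coefficient of $\prod_{a\in U}z_a^{d_a}$ in $\prod_{v\in W}\mathrm e_{d_v}(z)$, where $\mathrm e_j$ is the elementary symmetric polynomial. Expand each factor in power sums. Terms containing $\pi_j(z)$ with $j>K$ cannot contribute and may be dropped.

The labels of $v\in W$ are the exponent vectors of the remaining monomials in $\pi_1,\dots,\pi_K$, and the weights are their coefficients. Then $\Phi$ is the coefficient of $\prod_az_a^{d_a}$ in a given product of power sums. It depends only on the multiset of degrees in $U$. Removing one factor at a time, as in Lemma~\ref{lem:exact}, computes it exactly in time $n^{O(K)}$.
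\end{proof}

\begin{proof}[Proof of the counting statement in Theorem \ref{thm:B}]
By Lemmas~\ref{lem:typical} and~\ref{lem:tiles}, it suffices to approximate the number of graphs in $\G_m(S)$ whose tiles are all thin or regular.

The \emph{transcript} of a graph records $E^\pm$ and their degrees. For each call, including the root, it also records the inspected windows and their values, the groups and their levels, and the extreme degrees on each side of each tile. Apart from $E^\pm$ and their degrees, one call contributes $O(\log^3n)$ bits.

Everything read by the procedure is a sum of degrees within the tiles it creates. So whether a graph lies in $\G_m(S)$ and has a given transcript depends only on its degrees within the tiles of that transcript. The conditions are of two kinds.
\begin{itemize}
\item Conditions on one vertex: its total degree lies in $S_i$ and is compatible with $E^\pm$, and its tile degrees respect the recorded ranges and levels. For level $k$ this means $\deg_J(a)\le t_k$, and also $\deg_J(a)>t_{k-1}$ if $k\ge1$ and $a$ is first in its group.
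\item Conditions on additive counters: the total degree, the inspected values, and the number of vertices attaining each recorded extreme, which must be positive. There are $O(\log^2n)$ counters per call.
\end{itemize}
The desired number is the sum of $\prod_{\text{tiles}}N(\cdot)$ over all transcripts with thin or regular tiles, and over all tile degrees satisfying these conditions. Each graph is counted once. There are at most $n^2$ tiles, so substituting Lemma~\ref{lem:labels} changes every summand by a factor $1\pm O(\eps/n)$.

We compute the resulting sum exactly. Consider a call $\mathrm{Split}(I,J)$, and fix the transcript of its ancestors. We compute a table indexed by the contribution of $I\cup J$ to the label sums and counters of the ancestors. An entry is the corresponding total weight, including the factors $\Phi$ of this call and its descendants.

To obtain the table, loop over the transcript of the call and compute the tables of its two children recursively. Their vertex sets are disjoint. Each remaining vertex of $I\cup J$ lies only in tiles of this call and its ancestors. For such a vertex, list all tile degrees and labels that satisfy its own conditions. Convolve all these tables, check the counters of the call, multiply by its factors $\Phi$, and sum out its label sums. The root is handled in the same way.

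A call and its ancestors have $O(\log^3n)$ tiles, so every table has size $2^{O(H\log^3n)}$. The nested loops over transcripts contribute a factor $n^{O(g)}2^{O(\log^4n)}$. Since $K=O(g^3L)$, this is the claimed running time.
\end{proof}

\section{Hardness for long gaps}\label{sec:hard}
We now prove Theorem~\ref{thm:C}. Membership in NP is clear. We reduce from Exact Cover \cite{Karp}: given $F_1,\dots,F_a\subseteq[b]$, decide whether some of these sets partition $[b]$.

\subsection{A flow problem on a grid}
Take the grid with columns $0,\dots,a+1$ and rows $0,\dots,b+1$, with arcs directed right and up. Put $R=a(b+2)$. We ask for a flow of value $R$ from $(0,0)$ to $(a+1,b+1)$ in which each arc $e$ takes a value in a set $C_e$, as follows.
\begin{itemize}
\item Arcs along the boundary have $C_e=\{0,\dots,R\}$.
\item In column $i\in[a]$, the arc leaving row $j$ has $C_e=\{0,\,2+|F_i\cap\{j+1,\dots,b\}|\}$.
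\item In row $j\in[b]$, the first arc has $C_e=\{0\}$, the last has $C_e=\{1\}$, and the others have $C_e=\{0,1\}$.
\end{itemize}
At an interior node the vertical flow changes by at most one. So each column $i\in[a]$ carries flow on all of its arcs or on none. If it does, it passes one unit to each row in $F_i$. Hence the used columns form an exact cover. Conversely, any exact cover extends to a flow by using the boundary.

Put $h=a+b+2$ and give node $(i,j)$ the number $1+ih+j(h+1)$. These numbers are distinct. Horizontal arcs go from $s$ to $s+h$, and vertical arcs from $s$ to $s+h+1$. Add isolated nodes so that the nodes are $1,\dots,T$ and node $T$ is isolated.

Put $v=\sum_e|C_e|$, $M=100T^2v^2R$ and $B=1000vM^4$. Color the arcs with $\chi(e)\in[4]$ so that arcs sharing a node have different colors. Add $M^{\chi(e)}$ to all elements of $C_e$, and adjust the required net outflow $\beta_t$ of each node accordingly. This gives an equivalent instance with $\sum_t\beta_t=0$.

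\subsection{The degree sets}
The intended graphs are compositions of split graphs in the sense of Tyshkevich \cite{Tys}, with one part for each node. Node $t<T$ is meant to contain $4Bt$ \emph{high} and $4Bt$ \emph{low} vertices. Node $T$ contains $4B(h+1)T$ high and $2BT$ low vertices. Let $k_t$ and $l_t$ be the intended numbers of high and low vertices in nodes $1,\dots,t$, and put $n=k_T+l_T$. This is polynomial in $a+b$.

A low vertex at node $t$ with \emph{offset} $x$ has degree $k_{t-1}+x$. A high vertex at $t$ with offset $x$ has degree $n-1-l_{t-1}-x$. For every arc $e$ from $s$ to $t$ and every $y\in C_e$, create a vertex with two allowed degrees:
\[
\begin{array}{l|l|l}
 & \text{high at $s$ with offset} & \text{low at $t$ with offset}\\\hline
e\text{ horizontal} & s(B+y) & t(3B+y)\\
e\text{ vertical} & s(3B+y) & t(B+y)
\end{array}
\]
Given a choice of degrees, let $f_e$ be the sum of the values $y$ over the high vertices of $e$. Let $\phi_t$ be the net outflow of $f$ at $t$, minus $\beta_t$. A choice is \emph{proper} if each arc has exactly one high vertex. Thus feasible flows correspond to proper choices with all $\phi_t=0$.

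Add vertices of fixed degree so that proper choices have the intended numbers of high and low vertices. At each $t<T$, choose their offsets so that, for every proper choice,
\begin{equation}\label{eq:offset}
\text{the total offset at $t$ equals }(4Bt)^2+t\phi_t.
\end{equation}
This prescribes only the sum of the fixed offsets. By the size of $B$, they can all be taken in $[0.49,0.51]\cdot4Bt$. For an arbitrary choice, \eqref{eq:offset} still holds modulo $Bt$. At node $T$, each offset is half the number of vertices of the opposite kind.

\paragraph{A flow gives a graph.} Make the high vertices a clique and the low vertices an independent set. For $s\ne t$, join a high vertex at $s$ to a low vertex at $t$ exactly when $s<t$. Within a node we need a bipartite graph in which the offsets count the neighbors of low vertices and the non-neighbors of high vertices. At node $T$, a checkerboard pattern works.

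At $t<T$, put $u=4Bt$. The two degree sums agree by \eqref{eq:offset}. All degrees are at most $0.8u$, and on each side at least $99\%$ of them lie in $[0.49u,0.51u]$. The $j$-th Gale--Ryser inequality follows from $0.8uj\le0.99uj$ when $j\le0.49u$. It follows from $0.42u^2\le0.48u^2$ when $0.49u<j<0.8u$, and it is trivial for larger $j$. So the required graph exists.

\paragraph{A graph gives a flow.} Take any graph in $\G(S)$ and the corresponding choice. For a low vertex let $z$ be its degree, and for a high vertex let $z$ be its number of non-neighbors. Let $P_t$ and $Q_t$ be the sets of high and low vertices at nodes $1,\dots,t$. Each pair in $P_t\times Q_t$ is an edge or a non-edge, so $\sum_{P_t\cup Q_t}z\ge|P_t||Q_t|$. Therefore
\begin{equation}\label{eq:lambda}
\lambda_t:=k_tl_t-\sum_{P_t}(l_t-z)-\sum_{Q_t}(k_t-z)\ \ge\ (|P_t|-k_t)(|Q_t|-l_t)\ \ge\ -v^2.
\end{equation}

The numbers $\lambda_t$ are defined for every choice, and we put $\lambda_0=0$. For a proper choice, \eqref{eq:offset} gives $\lambda_t-\lambda_{t-1}=t\phi_t$; at $t=T$ both sides are zero. For an arbitrary choice and $t<T$, this identity holds modulo $Bt$.

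Put $\mu_t=1/t-1/(t+1)$ for $t<T$, and $\mu_T=1/T$. A high vertex at $s$ with offset $x$ contributes
\[
-4B(T-s)-2B+x/s
\]
to $\sum_t\mu_t\lambda_t$. A low vertex at $t$ with offset $x$ contributes
\[
-4B(T-t)-4B(h+1)+x/t.
\]
The two options in each row of the table give equal contributions. So $\sum_t\mu_t\lambda_t$ does not depend on the choice. Evaluating it at any proper choice gives
\begin{equation}\label{eq:zero}
\sum_t\mu_t\lambda_t=\sum_t\frac{\lambda_t-\lambda_{t-1}}t=\sum_t\phi_t=0.
\end{equation}

Since $\mu_t\ge T^{-2}$ and $\sum_t\mu_t=1$, equations \eqref{eq:lambda} and \eqref{eq:zero} give $|\lambda_t|\le T^2v^2$. Also $|\phi_t|\le B/4$. So the congruence $\lambda_t-\lambda_{t-1}\equiv t\phi_t$ is an equality, and $|\phi_t|\le2T^2v^2$.

Let $j_e\le v$ be the number of high vertices of arc $e$. Up to an error of at most $(v+1)R$, we have $\phi_t=\sum_e\pm(j_e-1)M^{\chi(e)}$, where the sum is over the arcs at $t$. These arcs have distinct colors, so the size of $M$ forces every $j_e$ to equal one.

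The choice is therefore proper, and \eqref{eq:lambda} improves to $\lambda_t\ge0$. By \eqref{eq:zero}, all $\lambda_t$ vanish. Hence all $\phi_t$ vanish and $f$ is a feasible flow. \qed

\section{Discussion and future directions}
Theorems~\ref{thm:B} and~\ref{thm:C} show that the length of the gaps governs the worst-case complexity of the problem. We have not optimized any of the exponents.

The main remaining question is whether Theorem~\ref{thm:B} can be made fully polynomial for fixed $g$. We can prove neither an FPTAS for all intervals nor an FPRAS for all bounded gaps. Our loss comes from tracking the moments of polylogarithmically many tiles exactly. One possible route is to integrate out the moments of the large tiles, whose fluctuations should be close to Gaussian.

\appendix
\section{From approximate counting to approximate sampling}\label{app:sampling}
We use the following theorem \cite{OM,LM}. The number of perfect matchings of any simple graph can be approximated within a factor $1\pm\eps$, with failure probability at most $\delta$, in time polynomial in its size, $1/\eps$ and $\log(1/\delta)$. By Tutte's reduction \cite{Tut}, the same holds for the number of subgraphs of any given graph with any given degrees.

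We follow Jerrum, Valiant and Vazirani \cite{JVV}. Suppose that the set to be sampled has size $Z>0$. Consider the decision tree, of depth at most $n^2$, that first fixes $d_1,\dots,d_n$ and then decides each edge. Replacing a set $S_i$ by a singleton preserves the hypotheses of Theorems~\ref{thm:A} and~\ref{thm:B}. So our algorithms estimate the number of solutions below any node of the first stage, and the theorem above does so in the second stage.

Use accuracy $1/(20n^2)$, and take $\delta=\eps2^{-\mathrm{poly}(n)}$ so small that, with probability $1-\eps/2$, the estimates would be accurate at all nodes simultaneously. Walk down the tree, choosing children in proportion to their estimates. Each solution is reached with a known probability $P\in[1/(2Z),2/Z]$. Accept it with probability $1/(4\hat ZP)$, where $\hat Z$ is the estimate at the root. Accepted solutions are uniform, and each trial succeeds with constant probability. So $O(\log(1/\eps))$ trials suffice, which proves the sampling statements of both theorems.

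\end{document}
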